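# Global stability, diffusion limit and the cost of subfunctionalization for duplicate genes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Popovic proved a one-dimensional diffusion limit for the subfunctionalization model with two gene functions, equal mutation rates b ≤ 0.01, and initial states near a curve of equilibria. They left three questions open: whether the curve attracts globally, what happens with more than two functions, and how large the constant is in the exponential decay of the subfunctionalization probability. We prove global attraction and the diffusion limit in their model for the optimal range b < 1/3. We prove both for any number of functions when mutation rates are small. In their model we also show that the decay constant is (4+o(1)) b log(1/b) as b → 0.

## 1. Model and results

### The model

A gene has a set $K=\{1,\dots,k\}$ of functions, $k\ge2$, and is present at two unlinked loci in a haploid population. An allele is the set $A\subseteq K$ of functions it has *lost*. It mutates to $A\cup\{i\}$ at rate $\mu_i>0$, and to the null allele $K$ at rate $\gamma>0$. Put $\mu_E=\sum_{i\in E}\mu_i$ and $m=\gamma+\mu_K$. A pair of alleles $(A,B)$ is viable if $A\cap B=\emptyset$ and lethal otherwise.

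The state is the pair $z=(x,y)$ of allele distributions at the two loci. Write
$$X_E=\sum_{A\cap E=\emptyset}x_A,\quad Y_E=\sum_{B\cap E=\emptyset}y_B,\quad \alpha_E=1-X_E,\quad \beta_E=1-Y_E,$$
$$p=x_\emptyset,\quad q=y_\emptyset,\quad \sigma=p+q,\quad \theta=p/\sigma,\quad w=\sum_Ax_AY_A,\quad \ell=1-w .$$
In subscripts we write $i$ for $\{i\}$. The deterministic system $\dot z=F(z)$ is
$$\dot x_A=x_A(Y_A-w-m+\mu_A)+\sum_{i\in A}\mu_ix_{A\setminus i}+\gamma 1_{A=K},\tag{1}$$
together with the same equation with the loci exchanged. A dot always denotes differentiation along this system. In particular
$$\dot p=p(\ell-m),\qquad \dot q=q(\ell-m),\tag{2}$$
so $\theta$ is conserved on $\mathcal D=\{\sigma>0\}$. If $m\ge1$, then $p,q\to0$, because $w\ge\max(p,q)$. **We assume $m<1$ throughout.**

For population size $N$, put $n=2N$. The diffusion $Z_t$ has generator $L=L_0+nF\cdot\nabla$, where
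$$L_0=\tfrac12\sum_{A,B}x_A(\delta_{AB}-x_B)\partial_{x_A}\partial_{x_B}+\tfrac12\sum_{A,B}y_A(\delta_{AB}-y_B)\partial_{y_A}\partial_{y_B}.$$
One unit of diffusion time is $2N$ generations. For $k=2$ and $\mu_1=\mu_2=\gamma=b$, this is exactly the diffusion (5) of [DP].

Let $\tau_{\rm loss}$ be the first time that $x_K=1$ or $y_K=1$, and let $\tau_{\rm sub}$ be the first time that $\sigma=0$. The *resolution time* is $\tau=\tau_{\rm loss}\wedge\tau_{\rm sub}$. Subfunctionalization is the event $\mathsf{Sub}$ that, at some time before $\tau_{\rm loss}$, $X_i=Y_j=0$ for some $i\ne j$. It implies $\tau_{\rm sub}<\tau_{\rm loss}$.

### Previous results

The model comes from Force et al. [F] and Lynch and Force [LF]. Ward and Durrett [WD] found by simulation that the process stays near a curve and that $\mathbb P(\mathsf{Sub})$ decays exponentially in $N$.

The best rigorous result I know is Theorem 3 of Durrett and Popovic [DP], which uses ideas of Katzenberger [K]. It assumes $k=2$, $\mu_1=\mu_2=\gamma=b\le0.01$, and an initial state within $N^{-1/4}$ of the curve. It concludes that the process stays within $2N^{-1/4}$ of the curve, that its projection converges to a diffusion, and that the loss time is of order $N$ generations. Exponential decay of $\mathbb P(\mathsf{Sub})$, with an unspecified constant, is a corollary. The three questions in the abstract are explicitly left open in [DP, §1 and §2.2]. Stark et al. [S] treat arbitrarily many functions, but for a Markov chain of successive fixations rather than this large-population model.

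### New results

Consider two alternative hypotheses.

* **(H1)** $k=2$ and $\mu_1=\mu_2\le\gamma$.
* **(H2)** $k$ and $\eta>0$ are arbitrary, $\gamma\ge\eta m$, and $m\le m_0(k,\eta)$, where $m_0(k,\eta)>0$ is a constant supplied by the proof.

Hypothesis (H1) covers the model of [DP] for every $b<1/3$. By (2), this range cannot be enlarged. Put $\Lambda=\log(1/m)$.

**Theorem 1 (global attraction).** Assume (H1) or (H2). For each $\theta\in[0,1]$ there is exactly one equilibrium $z^*(\theta)\in\mathcal D$ with $p/\sigma=\theta$, and $z^*$ is real analytic. The Jacobian at $z^*(\theta)$ has a simple eigenvalue $0$, and its other $2^{k+1}-3$ eigenvalues have negative real part. The solution from any $z\in\mathcal D$ converges to $z^*(\theta(z))$.

**Theorem 2 (diffusion limit).** Assume (H1) or (H2), and let $Z_0\to z\in\mathcal D$ as $N\to\infty$. Put $G(\theta)=1/\sigma(z^*(\theta))-2\theta(1-\theta)$. Let $\Theta$ solve
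$$d\Theta=\Theta(1-\Theta)(2\Theta-1)\,dt+\sqrt{\Theta(1-\Theta)G(\Theta)}\,dB,\qquad \Theta_0=\theta(z),\tag{3}$$
and let $\tau_\infty$ be its absorption time at $\{0,1\}$.

(a) There is $C$ such that, with probability tending to one, $\tau=\tau_{\rm loss}\le N$ and
$$|Z_t-z^*(\theta(Z_t))|\le C\sqrt{(\log N)/N}\quad\text{for all } C(\log N)/N\le t\le N.$$

(b) $(\theta(Z_\cdot),\tau)$ converges in law to $(\Theta,\tau_\infty)$, and all moments of $\tau$ converge.

(c) Under (H2), if $\theta(z)=1/2$, then $\mathbb E\tau_\infty=\Lambda+O(1)$, with a constant depending only on $k$ and $\eta$.

**Theorem 3 (probability of subfunctionalization).**

(a) For every $k$ and all rates with $m<1$, we have $\mathbb P_z(\tau_{\rm sub}\le\tau_{\rm loss})\le Ce^{-cN}$, uniformly on compact subsets of $\mathcal D$.

(b) Let $k=2$, fix the ratios $\mu_1:\mu_2:\gamma$, and start from a fresh duplicate, $p=q=1$. As $N\to\infty$, both the lower and the upper limit of $-N^{-1}\log\mathbb P(\mathsf{Sub})$ equal
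$$(4+o(1))\,\gamma\log(1/m)\qquad(m\to0).$$

I do not compute $m_0(k,\eta)$, and I do not claim Theorem 1 for large mutation rates when $k\ge3$.

The proof of Theorem 1 is inspired by the theory of monotone systems with a first integral [M, BA] and by differential positivity [FS]. We prove an FKG property on the attractor and use it to show that the linearized flow nearly preserves a cone. Null mutations then supply enough contraction to absorb the error. The conservation of $\theta$ and the symmetric/antisymmetric splitting in §3 come from [DP].

## 2. The attractor

We record several consequences of (1). Each has a counterpart with the loci exchanged. Probabilities in this section refer to independent alleles $A\sim x$ and $B\sim y$.

For $u=x/\sigma$, or for $u=x/p$ when $p>0$,
$$\dot u_A=-(\beta_A-\mu_A)u_A+\sum_{i\in A}\mu_iu_{A\setminus i}\qquad(A\neq K).\tag{4}$$
For $E\ne\emptyset$,
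$$\dot X_E=P(\text{viable},\,A\cap E=\emptyset)-(w+\gamma+\mu_E)X_E\le X_E(1-X_E-\gamma-\mu_E).\tag{5}$$
Since $0\le w-q\le(1-q)(1-x_K)$,
$$(1-x_K)\bigl(\gamma-(1-q)x_K\bigr)\le\dot x_K\le m.\tag{6}$$

Put $\pi_i=\alpha_i\beta_i$, so that $\max_i\pi_i\le\ell\le\sum_i\pi_i$. If $i\in A$, then $Y_A\le1-\beta_i$. Hence $\dot\alpha_i\le m-\alpha_i(\beta_i-\ell)$. Using $2\sqrt{\pi_i}\le\alpha_i+\beta_i$, we obtain
$$\dot\pi_i\le(\alpha_i+\beta_i)\bigl(m-\pi_i+\ell\sqrt{\pi_i}\bigr).\tag{7}$$

Finally, for $J\subseteq K$ and $I=K\setminus J$, put $\Gamma_J=\log(X_IY_J/p)$. Suppose that $I$ and $J$ are nonempty, and let $\ell_1=P(\text{lethal}\mid A\subseteq J)$ and $\ell_2=P(\text{lethal}\mid B\subseteq I)$. By (2) and (5), $\dot\Gamma_J=\ell-\ell_1-\ell_2-\gamma$. A lethal pair cannot satisfy both $A\subseteq J$ and $B\subseteq I$, so
$$0\le\ell-X_I\ell_1-Y_J\ell_2\le\alpha_I\beta_J.$$
Therefore
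$$-\gamma-\alpha_I\ell_1-\beta_J\ell_2\le\dot\Gamma_J\le-\gamma+\alpha_I\beta_J.\tag{8}$$

Let $\Phi_t$ be the flow. Put $C_0=\sum_{j=0}^{k-1}(2m/\gamma)^j$ and $\sigma_0=(1-m)/(C_0+2)$.

**Lemma 1.** There is a compact set $\mathcal A\subset\mathcal D$, with $\Phi_t\mathcal A=\mathcal A$, that attracts compact subsets of $\mathcal D$ uniformly. On $\mathcal A$,
$$\sigma\ge\sigma_0,\qquad \alpha_E,\beta_E\ge\gamma+\mu_E\ \ (E\ne\emptyset),\qquad 1-x_K\le C_0p,\qquad 1-y_K\le C_0q.$$

*Proof.* All limits below are uniform on compact subsets of $\mathcal D$. By (5), $\liminf\beta_E\ge\gamma+\mu_E$, and likewise for $\alpha_E$.

Put $s_j=\sum_{|A|=j}x_A/\sigma$, so that $s_0=\theta$. By (4), eventually $\dot s_j\le-\frac\gamma2s_j+ms_{j-1}$ for $1\le j<k$. Hence $\limsup(1-x_K)/\sigma\le C_0\theta$. Similarly, $\limsup(1-y_K)/\sigma\le C_0(1-\theta)$.

A viable pair contains a non-null allele, so eventually $w\le(C_0+1)\sigma$. Then $\dot\sigma\ge\sigma(1-m-(C_0+1)\sigma)$. Thus the compact set $\{\sigma\ge\sigma_0\}$ absorbs every compact subset of $\mathcal D$. Its $\omega$-limit set has all the stated properties. ∎

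Let $\mathcal D_\theta=\{z\in\mathcal D:p=\theta\sigma\}$, which is convex, and let $\mathcal A_\theta=\mathcal A\cap\mathcal D_\theta$. Every point of $\mathcal A_\theta$ lies on a complete orbit in $\mathcal A_\theta$. We repeatedly use the following consequence: *where a smooth function attains its maximum or minimum over $\mathcal A_\theta$, its time derivative vanishes.* For example, (6) gives
$$x_K\ge\frac{\gamma}{\max_{\mathcal A_\theta}(1-q)},\qquad y_K\ge\frac{\gamma}{\max_{\mathcal A_\theta}(1-p)}\qquad\text{on }\mathcal A_\theta,\quad 0<\theta<1.\tag{9}$$

**Proposition 2.** Assume (H1) or (H2). For each $\theta$, variations tangent to $\mathcal D_\theta$ decay exponentially under the linearized flow, uniformly over orbits in $\mathcal A_\theta$.

*The endpoints.* This case needs only $m<1$. On $\mathcal A_1$, Lemma 1 gives $y=\delta_K$. Hence $\dot p=p(1-m-p)$, and so $p=1-m$. Equation (4) is then a stable triangular system with constant coefficients. Thus $\mathcal A_1$ is a single point.

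At this point, order the coordinates as $(y_B)_{B\ne\emptyset,K}$, then $p$, then $(x_A)_{A\ne\emptyset,K}$, listing sets by increasing size. The Jacobian within $\mathcal D_1$ is triangular. Its diagonal entries are $-(\alpha_B-\mu_B)$, $-(1-m)$ and $-(1-\mu_A)$, all negative. The case $\theta=0$ is symmetric.

*The variational equation.* Now let $0<\theta<1$. By Möbius inversion,
$$\xi_E=-\delta X_E/X_E,\qquad \psi_E=\delta Y_E/Y_E$$
are linear coordinates for variations, with $\xi_\emptyset=\psi_\emptyset=0$. The sum $\xi_K+\psi_K=\delta\log(q/p)$ is conserved. It vanishes exactly for variations tangent to $\mathcal D_\theta$.

For a probability vector $\nu$ and a set function $h$, let $\nu(h)$ be the mean of $h_B$ under $\nu$. Let $\nu(h|E)$ be its mean conditional on $B\cap E=\emptyset$. Equation (5) reads
$$\tfrac{d}{dt}\log Y_E=y(X|E)-y(X)-\gamma-\mu_E,\qquad y(X|E)=\sum_Ax_A\frac{Y_{E\cup A}}{Y_E}.$$
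Varying this gives
$$\dot\psi=T_y\psi+S_y\xi,\qquad\dot\xi=T_x\xi+S_x\psi,\tag{10}$$
where
$$(T_y\psi)_E=\sum_Ax_A\frac{Y_{E\cup A}}{Y_E}(\psi_{E\cup A}-\psi_E)-x(Y\psi),\qquad (S_y\xi)_E=y(X\xi)-y(X\xi|E).$$
The operators $T_x,S_x$ are obtained by exchanging the loci.

## 3. Proposition 2 under (H1)

Write $\mu=\mu_1=\mu_2$, and put
$$d=\frac{x_1-x_2}\sigma,\quad e=\frac{y_2-y_1}\sigma,\quad \bar x=\frac{x_1+x_2}2,\quad \bar y=\frac{y_1+y_2}2.$$
By (4),
$$\dot d=-(\bar y+y_K-\mu)d+\bar xe,\qquad \dot e=-(\bar x+x_K-\mu)e+\bar yd.$$
By (9), $x_K,y_K>\gamma\ge\mu$ on $\mathcal A_\theta$. So $|d|+|e|$ decays at a uniform exponential rate. It is bounded along complete orbits, so $d=e=0$ on $\mathcal A_\theta$.

Variations therefore split into parts that are symmetric and antisymmetric under exchange of the two functions. The antisymmetric part $(\delta d,\delta e)$ solves the same linear system, so it decays.

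For the symmetric part, write $X=p+x_1$, $Y=q+y_1$, $\xi'=\xi_K-\xi_1$ and $\psi'=\psi_K-\psi_1$. Equation (10) becomes
$$\begin{aligned}
\dot\psi'&=\frac{y_1X}{Y}\xi_1-\frac{q(1-X)}Y\psi',\\
\dot\psi_1&=\Bigl(2y_1X+y_Kp-\frac{y_1X}Y\Bigr)\xi_1+y_Kp\,\xi'+q\Bigl(\frac{1-X}Y-x_K\Bigr)\psi'-(2x_1Y+x_Kq)\psi_1,
\end{aligned}$$
together with the two exchanged equations.

At an extremum of $x_1/p$, equation (4) gives $x_1/p=\mu/(\beta_1-\mu)\in(0,\mu/\gamma]$. Hence $0<x_1\le p$ on $\mathcal A_\theta$, and likewise $0<y_1\le q$. It follows that
$$2y_1X+y_Kp-\frac{y_1X}Y=\frac{Xq(y_1+y_K)}Y-x_1y_K\ge\frac{y_K(pq-x_1y_1)}Y\ge0.$$
Also $(1-X)/Y-x_K\ge x_1>0$.

Thus the matrix of the system has nonnegative off-diagonal entries, and it conserves $\xi_1+\xi'+\psi_1+\psi'$. The system is the forward equation of a four-state Markov chain with bounded rates. The rates along the cycle $\xi_1\to\psi'\to\psi_1\to\xi'\to\xi_1$ are bounded below, by compactness. So every unit-time transition matrix has all entries bounded below. Such matrices uniformly contract the $\ell^1$ norm on vectors with sum zero. ∎

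## 4. Proposition 2 under (H2)

By symmetry, assume $1/2\le\theta<1$. In this section the constants $c,C$ depend only on $k$ and $\eta$, and $m$ is small in terms of these.

### 4.1 Positive correlations

A nonnegative set function $\nu$ is *log-supermodular* if $\nu_{A\cup B}\nu_{A\cap B}\ge\nu_A\nu_B$ for all $A,B$. We use two standard facts. Products and marginals of log-supermodular functions are log-supermodular [KR]. Under a log-supermodular probability, increasing functions are nonnegatively correlated [FKG].

Apply the second fact to $\nu$ restricted to $\{B:B\cap E=\emptyset\}$. If $\nu$ is log-supermodular and $\nu_\emptyset>0$, we get
$$h\text{ increasing}\ \Longrightarrow\ E\mapsto\nu(h|E)\text{ decreasing}.\tag{11}$$

**Lemma 3.** On $\mathcal A_\theta$, the vectors $x$, $y$ and $x-\frac\gamma2\delta_K$ are log-supermodular. So are the functions $X$ and $Y$.

*Proof.* Along a complete orbit, define
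$$x_*(t)=\gamma\int_{-\infty}^t\exp\Bigl(-\int_s^t(\gamma+w-q)\Bigr)ds\in[\gamma/2,1].$$
Then $u=(x-x_*\delta_K)/p$ is bounded, has $u_\emptyset=1$, and solves (4) for every $A$, including $K$. This linear system is triangular, with diagonal entries at most $-\gamma$ for $A\ne\emptyset$. Hence $u(0)$ is the limit, as $T\to\infty$, of the solutions started from $\delta_\emptyset$ at time $-T$.

The generator of (4) is the sum of two operators. The first is multiplication by $Y_A-1+\mu_K$. This function of $A$ is supermodular, because each $1_{A\cap B=\emptyset}$ is. So its flow preserves log-supermodularity.

The second operator adds each element $i$ independently at rate $\mu_i$. Its transition kernel is a product of kernels on $\{0,1\}^2$ that vanish at $(1,0)$. The kernel is therefore jointly log-supermodular, and this flow also preserves the property.

By the Lie–Trotter formula, $u(0)$ is log-supermodular. Increasing the entry at $K$ preserves the property. This proves the claims about $x$, and the argument for $y$ is the same. Finally, (11) shows that $X_{E\cup B}/X_E$ increases with $E$, which is log-supermodularity of $X$. The same holds for $Y$. ∎

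### 4.2 One copy is nearly intact

**Lemma 4.** On $\mathcal A_\theta$ we have $\ell\le2km$ and $1-p\le C\sqrt m$.

*Proof.* Selection at the first locus increases $w$ at rate $\mathrm{Var}_x(Y)\ge p\ell^2$. Selection at the second locus does not decrease it. Mutation decreases it at rate at most $2m$. So $\dot\ell\le2m-p\ell^2$. Since $p\ge\sigma_0/2$, this gives $\ell\le C\sqrt m$.

Let $s$ be the maximum of all the $\pi_i$ over $\mathcal A_\theta$. By (7), $s(1-k\sqrt s)\le m$. Since $s\le C\sqrt m$, we conclude that $s\le2m$, and so $\ell\le2km$.

For any point of $\mathcal A_\theta$ and any $J$, put $I=K\setminus J$ and $D=\{i\in I:\alpha_i\ge\sqrt{2m}\}$. Then $\alpha_{I\setminus D}+\beta_D\le k\sqrt{2m}$. Since $Y_{J\cup D}\ge Y_JY_D$,
$$\Gamma_{J\cup D}-\Gamma_J\ge-\log X_I+\log(X_{I\setminus D}Y_D)\ge\alpha_I-2k\sqrt m.\tag{12}$$

Put $R=25k^2/\eta$ and $t_j=R^{k-j}\sqrt m$. Maximize $\Gamma_J(z)+t_{|J|}$ over all $J\subseteq K$ and $z\in\mathcal A_\theta$. The maximizing set is not $K$, because $\Gamma_K=\log(q/p)\le0=\Gamma_\emptyset$.

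Suppose it has size $j$ with $0<j<k$. At the maximizing point, (12) gives $\alpha_I\le2k\sqrt m+t_j\le3kt_j$. For $i\in J$, maximality and $X_{I\cup i}\ge X_IX_i$ give
$$(R-1)t_j\le\Gamma_J-\Gamma_{J\setminus i}\le-\log X_i.$$
So $\alpha_i\ge Rt_j/4$. As $\pi_i\le2m$, it follows that $\beta_J\le8km/(Rt_j)$. Therefore $\alpha_I\beta_J\le24k^2m/R<\gamma$. By (8), $\dot\Gamma_J<0$, which is impossible at a maximum.

Hence the maximizing set is empty, and $\Gamma_J\le t_0$ on $\mathcal A_\theta$ for every $J$. Now (12) with $J=\emptyset$ gives $1-p\le t_0+2k\sqrt m$. ∎

### 4.3 Contraction

Let $\mathcal C$ be the cone of increasing set functions that vanish at $\emptyset$. Since $Y_{E\cup A}/Y_E$ increases with $E$, termwise comparison gives
$$\psi\in\mathcal C,\quad E\subset E',\quad\psi_E=\psi_{E'}\ \Longrightarrow\ (T_y\psi)_{E'}\ge(T_y\psi)_E.\tag{13}$$

The probability vector $\hat y_B=y_BX_B/w$ is log-supermodular. Write $S_y=S_y^+-S_y^-$, where
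$$(S_y^+\xi)_E=y(X|E)\,[\hat y(\xi)-\hat y(\xi|E)],\qquad (S_y^-\xi)_E=[y(X|E)-w]\,\hat y(\xi).$$
By (11), both operators map $\mathcal C$ into itself. These statements also hold with the loci exchanged.

Null mutations give a strict improvement. By Lemma 3, $\hat x=a\delta_K+(1-a)\nu$, where $a=\gamma q/(2w)$ and $\nu$ is a log-supermodular probability. Let $\psi\in\mathcal C$ and $E\ne\emptyset$. Then $\hat x(\psi|E)=\nu(\psi|E)\le\nu(\psi)$, so
$$\hat x(\psi)-\hat x(\psi|E)\ge a[\psi_K-\hat x(\psi|E)]\ge a\psi_K\frac{p}{X_E\,x(Y|E)}.$$
The last fraction is the conditional $\hat x$-probability of the allele $\emptyset$. Since $p\ge1/2$,
$$(S_x^+\psi)_E\ge\tfrac14\gamma q\,\psi_K\qquad(E\neq\emptyset).\tag{14}$$

Let $\rho\in(0,1/4]$ be a constant to be chosen. Put $\kappa=\rho\gamma q/4$ and $\mathbf 1_E=1_{E\ne\emptyset}$. Consider the doubled linear system
$$\begin{aligned}
\dot\psi^\pm&=T_y\psi^\pm+S_y^+\xi^\pm+S_y^-\xi^\mp,\\
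\dot\xi^\pm&=T_x\xi^\pm+S_x^+\psi^\pm+S_x^-\psi^\mp-\kappa M\mathbf 1,
\end{aligned}\qquad M=\xi_K^++\psi_K^+.$$
The difference of the $+$ and $-$ components solves (10).

Put $f^\pm=y(X\xi^\pm)$, $g^\pm=x(Y\psi^\pm)$, $f=f^++f^-$, $g=g^++g^-$ and $r=\ell/w$. Evaluating at $E=K$ gives
$$\dot\psi_K^\pm=f^\pm-g^\pm+rf,\qquad\dot\xi_K^\pm=g^\pm-f^\pm+rg-\kappa M,\qquad\dot M=r(f+g)-\kappa M.\tag{15}$$

We claim that the polyhedral cone
$$\mathcal P=\{\xi^\pm,\psi^\pm\in\mathcal C,\quad \xi_K^-+\psi_K^-=M,\quad \psi_K^\pm\ge\rho M\}$$
is forward invariant. The equality is preserved, by (15). It remains to check that each defining inequality has nonnegative derivative at points of $\mathcal P$ where it is tight.

For the inequalities defining $\mathcal C$, this follows from (13), since (14) gives $S_x^+\psi^\pm-\kappa M\mathbf 1\in\mathcal C$.

For the remaining two, Lemmas 1 and 4 and (9) give, on $\mathcal P$,
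$$f^\pm\ge y_Kp\,\xi_K^\pm\ge c\sqrt m\,\xi_K^\pm,\qquad g^\pm\le(1-p)(1-y_K)\psi_K^\pm\le C\sqrt m\,q\,\psi_K^\pm.$$
So where $\psi_K^\pm=\rho M$,
$$\tfrac d{dt}(\psi_K^\pm-\rho M)\ge f^\pm-g^\pm-\rho rg\ge\sqrt m\,M\,[c(1-\rho)-3C\rho].$$
This is nonnegative for a small $\rho=\rho(k,\eta)$, which proves the claim.

Let $\bar r=\max_{\mathcal A_\theta}r\le1/2$, and put $\tilde M=M+\bar r(\xi_K^++\xi_K^-)$. On $\mathcal P$ we have $M\le\tilde M\le2M$. By (15),
$$\tfrac d{dt}\tilde M\le3\bar rg-\kappa M\le q\,(6C\bar r\sqrt m-\rho\gamma/4)\,M.$$
Here $\bar r=O(m)$ by Lemma 4, while $\gamma\ge\eta m$. For small $m$, the right side is therefore at most $-\rho\gamma qM/8$. Since $q\ge(1-\theta)\sigma_0$, every solution in $\mathcal P$ decays exponentially.

Finally, let $(\xi,\psi)$ satisfy $\xi_K+\psi_K=0$. Take $\xi^-_E=\psi^-_E=4\|(\xi,\psi)\|_\infty|E|$ and $(\xi^+,\psi^+)=(\xi,\psi)+(\xi^-,\psi^-)$. This is a point of $\mathcal P$ of comparable norm, so $(\xi,\psi)$ decays exponentially. ∎

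## 5. Proof of Theorem 1

Fix $\theta$. By Proposition 2, there is $T$ such that the derivative of $\Phi_T$ along $\mathcal D_\theta$ has norm at most $1/4$ on $\mathcal A_\theta$. By continuity and convexity, there is $\varepsilon>0$ such that
$$|\Phi_Tz-\Phi_Tz'|\le\tfrac12|z-z'|\qquad(z\in\mathcal A_\theta,\ z'\in\mathcal D_\theta,\ |z-z'|\le\varepsilon).$$

Cover $\mathcal A_\theta$ by finitely many $\varepsilon$-balls centred in it. Since $\Phi_{jT}\mathcal A_\theta=\mathcal A_\theta$, it is covered by the same number of balls of radius $2^{-j}\varepsilon$, for every $j$. So $\mathcal A_\theta$ is finite, and it consists of asymptotically stable equilibria. Their basins are relatively open and partition the connected set $\mathcal D_\theta$. Hence there is exactly one equilibrium, $z^*(\theta)$, and it attracts all of $\mathcal D_\theta$.

The map $z^*$ is continuous because $\mathcal A$ is compact. Use the coordinates $\theta$ and $\zeta=(\sigma,(x_A,y_A)_{A\ne\emptyset,K})$. In these coordinates the system is polynomial and $\dot\theta=0$. By Proposition 2, all eigenvalues of $J_\theta=\partial\dot\zeta/\partial\zeta$ at $z^*(\theta)$ have negative real part. The implicit function theorem gives analyticity. ∎

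## 6. Proofs of Theorems 3(a) and 2

Let $\mathcal E(h)=\mathrm{Var}_x(\partial h/\partial x_A)+\mathrm{Var}_y(\partial h/\partial y_B)$ be the rate of quadratic variation of $h(Z)$. Then
$$Le^{\lambda h}=\lambda e^{\lambda h}\bigl(n\dot h+L_0h+\tfrac\lambda2\mathcal E(h)\bigr).\tag{16}$$
Since $Lp\le np$ and $Lq\le nq$, the faces $p=0$ and $q=0$ are absorbing. Let $\tau_0\le\tau$ be the first time that $pq=0$.

Steps 1–4 use only $m<1$. Constants may now depend on the rates and on a compact set $\mathcal K\subset\mathcal D$ of initial states.

**Step 1: confinement.** Let $U$ be an open neighbourhood of $\mathcal A$ with compact closure in $\mathcal D$. There is $T$ such that, outside an event of probability $Ce^{-cN}$,
$$\sigma(Z_t)\ge c\ \text{ on }[0,N],\qquad Z_t\in U\ \text{ on }[T/n,N].\tag{17}$$

To see this, enlarge $\mathcal K$ to contain $\bar U$. Choose $T$ and a small $\varepsilon$ so that the $\varepsilon$-neighbourhood of $\Phi_s\mathcal K$ lies in $U$ for all $s\ge T$. Each coordinate of $Z_{s/n}$ has quadratic variation at most $s/n$. By the exponential martingale inequality and Gronwall's lemma,
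$$\mathbb P_z\Bigl(\sup_{s\le2T}|Z_{s/n}-\Phi_sz|\ge\varepsilon\Bigr)\le Ce^{-cN}.$$
Apply this at the $O(N^2)$ times $jT/n\le N$.

**Step 2: time to reach $pq=0$.** Itô's formula gives
$$L\theta=\theta(1-\theta)(2\theta-1),\qquad\mathcal E(\theta)=\theta(1-\theta)\tilde G,\tag{18}$$
where
$$\tilde G=\frac1\sigma-2\theta(1-\theta)=\frac{p(1-q)+q(1-p)}{\sigma^2}.$$
For $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, this yields $LH\le-\tilde G/2$. Also $\sigma\ell\le\sigma(1-p)(1-q)\le4\tilde G$. Hence
$$L(16H+\sigma/n)\le-4\tilde G-m\sigma\le-m,$$
where the last step uses $\tilde G\ge1/2$ when $\sigma\le1$. Localized optional stopping gives
$$\mathbb E_z\tau_0\le(16H(\theta(z))+2/n)/m.\tag{19}$$
By the Markov property, $\tau_0$ has exponential tails, uniformly in $z$ and $N$.

**Step 3: from $pq=0$ to loss.** Recall that $\mathcal A_1$ is a single point, at which $y_K=1$ and $w=1-m$. By Lemma 1, we can choose $U$ so that on $U\cap\{q=0\}$,
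$$y_K\ge\tfrac12,\qquad X_B-w-m+\mu_B\le-\gamma/2\quad(B\neq\emptyset).$$
Put $W=\sum_{B\ne K}(\gamma/4m)^{|B|}y_B$. On this set, $\dot W\le-\gamma W/4$ and $\mathcal E(W)\ge cW$. Therefore
$$L\sqrt W\le-cn\sqrt W-c/\sqrt W\le-c\sqrt n.$$
So the mean time to reach $y_K=1$ or leave $U$ is at most $C/\sqrt N$. By the Markov property, this time has exponential tails on that scale. The face $p=0$ is symmetric.

Apply this at time $\tau_0\vee(T/n)$ and combine it with Steps 1 and 2. We obtain $\tau_{\rm loss}-\tau_0\to0$ in probability, and
$$\mathbb P(\tau_{\rm loss}>t)\le Ce^{-ct}\quad(t\le N),\qquad\mathbb P(\tau_{\rm sub}\le N)\le Ce^{-cN}.\tag{20}$$
This proves Theorem 3(a).

**Step 4: moments.** Let $W=X_E+Y_{E'}$ with $E,E'$ nonempty, and suppose $W_0<1/2$. We claim that
$$\mathbb P(W\text{ hits }0\text{ by time }1/n)\ge e^{-8nW_0}-e^{-4n}.\tag{21}$$
Indeed, $LW\le nW$, and $\mathcal E(W)\ge W/2$ while $W\le1/2$. With $\lambda_t=8/(n^{-1}-t)$, the process $e^{-\lambda_tW_t}$, stopped when $W=1/2$, is therefore a submartingale. Letting $t\uparrow1/n$ proves (21).

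Fix $\delta\in(0,1/4)$. Use (21) with $W=\sigma$ when $\sigma\le\delta$, and use (20) when $\sigma\ge\delta$. For large $N$, this gives $\mathbb P_z(\tau\le N)\ge\frac12e^{-8n\delta}$ for *every* state $z$. Since $\delta$ is arbitrary, the Markov property gives
$$\sup_z\mathbb E_z\tau^j\le e^{o(N)}\qquad\text{for each }j.\tag{22}$$
By (20), (22) and Cauchy–Schwarz, $\mathbb E[\tau^j;\tau>N]\to0$. With (20), every moment of $\tau$ is bounded as $N\to\infty$, uniformly on $\mathcal K$.

**Proof of Theorem 2(a).** Let $\zeta^*(\theta)$ be the $\zeta$-coordinate of $z^*(\theta)$. Let $Q_\theta$ be the positive definite solution of $J_\theta^\top Q_\theta+Q_\theta J_\theta=-I$, which is smooth in $\theta$. Put
$$V=\langle\zeta-\zeta^*(\theta),Q_\theta(\zeta-\zeta^*(\theta))\rangle.$$
On a small neighbourhood $U$ of $\mathcal A$,
$$V\ge c|z-z^*(\theta)|^2,\qquad\dot V\le-cV,\qquad\mathcal E(V)\le CV,\qquad|L_0V|\le C.$$
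Hence $LV\le-cnV+C$. By (16), also $Le^{\lambda nV}\le Cn$ for a small fixed $\lambda>0$.

Kill the process if it is outside $U$ at or after time $T/n$. By (17), killing before time $N$ has negligible probability. The first inequality gives $\mathbb EV\le C/n$ at time $t_N=C_1(\log N)/N$, if $C_1$ is large. So $nV\le\log N$ at time $t_N$ with probability tending to one. The second inequality and optional stopping then give
$$\mathbb P\Bigl(\sup_{t_N\le t\le N}nV(Z_t)\ge C_2\log N\Bigr)\le o(1)+(N^\lambda+CnN)N^{-\lambda C_2}.$$
This tends to zero for large $C_2$. The statement about $\tau$ follows from (20).

**Proof of Theorem 2(b).** The process $\theta(Z)$ is defined on $[0,N]$ except on the negligible event excluded in (17). We stop it if $\sigma$ falls below the constant there. Its coefficients (18) are then bounded, so its laws are tight.

By (a), every limit point solves the martingale problem for (3). The function $G$ is smooth, and it is positive because $p,q\le1-m$ on $\mathcal A$. So (3) has a Lipschitz drift and a $\frac12$-Hölder diffusion coefficient. Its solution is unique by the Yamada–Watanabe theorem, and hence $\theta(Z)\Rightarrow\Theta$.

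The exit time from $(\varepsilon,1-\varepsilon)$ is almost surely a continuous functional at $\Theta$, for small $\varepsilon$, because $\Theta$ is nondegenerate in $(0,1)$. For $\Theta$, these times increase to $\tau_\infty$ as $\varepsilon\downarrow0$. For $Z$, the mean time remaining until $\tau_0$ is at most $(16H(\varepsilon)+2/n)/m$, by (19). Therefore $\tau_0\Rightarrow\tau_\infty$, jointly with the paths. Step 3 lets us replace $\tau_0$ by $\tau$, and Step 4 gives convergence of moments.

**Proof of Theorem 2(c).** The diffusion (3) is symmetric about $1/2$. Solving the equation for its mean absorption time gives
$$\mathbb E\tau_\infty=\int_{1/2}^1\frac{2}{t(1-t)G(t)}\int_t^1\exp\Bigl(-\int_t^s\frac{2(2v-1)}{G(v)}\,dv\Bigr)ds\,dt.$$
For $t\ge1/2$ we have $G(t)=t(2t-1+\varepsilon(t))$, where $\varepsilon=(1-p)/p\in[0,C\sqrt m]$ by Lemma 4. At equilibrium, $(1-q)^2\ge(1-p)(1-q)\ge\ell=m$, so $G\ge c\sqrt m$. These constants depend only on $k$ and $\eta$.

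The integral in the exponent is therefore $2\log(s/t)+O(\sqrt m\,\Lambda)$. Since $\int_t^1(t/s)^2ds=t(1-t)$,
$$\mathbb E\tau_\infty=(1+O(\sqrt m\,\Lambda))\int_{1/2}^1\frac{2\,dt}{G(t)}=\Lambda+O(1).$$
The last step follows by splitting the integral at $2t-1=\sqrt m$. ∎

## 7. Proof of Theorem 3(b)

Now $k=2$. We take $m$ small first and then let $N\to\infty$. Write
$$\alpha=\alpha_1,\qquad\beta=\beta_2,\qquad a=x_2/X_1,\qquad a'=y_1/Y_2,$$
$$\Gamma=\log\frac{X_1Y_2}p=\log\frac{1-\beta}{1-a},\qquad\Gamma'=\log\frac{X_1Y_2}q=\log\frac{1-\alpha}{1-a'}.$$
Both $\Gamma$ and $\Gamma'$ satisfy (8), since their difference is conserved. Direct differentiation shows that their covariation is zero and that
$$\mathcal E(\Gamma)=\frac1p-\frac1{X_1}+\frac1{Y_2}-1=\frac a{(1-a)(1-\alpha)}+\frac\beta{1-\beta}.\tag{23}$$
The formula for $\mathcal E(\Gamma')$ is symmetric.

### 7.1 Upper bound on the probability

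Fix $\varepsilon\in(0,1/4)$. Put $h=m\Lambda^2$ and $\lambda=4\sqrt h$, and let
$$\mathcal R=\{\pi_1\le h,\ \pi_2\le h,\ \max(p,q)\ge\tfrac12\}.$$
Stop the process at $\tau$, or earlier if one of these inequalities becomes an equality. On $\mathsf{Sub}$, one of them does so by time $\tau$. By (22), the stopping time has mean at most $e^{o(N)}$.

*Exit through $\pi_i=h$.* On $\mathcal R$, (7) gives $\dot\pi_i\le(\alpha_i+\beta_i)(2m-\pi_i)$. Also $\mathcal E(\pi_i)\le(\alpha_i+\beta_i)\pi_i$ and $L_0\pi_i=0$. By (16), $Le^{n\pi_i}\le4n^2e^{4nm}$. Optional stopping bounds the probability of this exit by
$$e^{-n(h-4m)+o(N)}.\tag{24}$$

*Exit through $\max(p,q)=1/2$.* Define
$$\phi(s)=\operatorname{sgn}(s)\log\Bigl(1+\frac{1-e^{-|s|}}\lambda\Bigr),\qquad\text{so that}\qquad\phi'(s)=\frac1{(1+\lambda)e^{|s|}-1}.$$
On $\mathcal R'=\mathcal R\cap\{\alpha,\beta\le1/2\}$, put $V=\phi(\Gamma)+\phi(\Gamma')$. Each summand is a $C^1$, piecewise $C^2$ function of a smooth quantity, $e^{-\Gamma}$ or $e^{-\Gamma'}$, with values in $[0,2]$. So Itô's formula applies, also when $p$ or $q$ vanishes, and $L_0V$ is bounded independently of $N$.

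On $\mathcal R'$ we have $a\beta\le2h$, so $s:=\min(a,\beta)\le\sqrt{2h}$. We claim that
$$\beta\le\lambda e^{-\phi(\Gamma)},\qquad(1-\alpha)\,\mathcal E(\Gamma)\le1/\phi'(\Gamma).\tag{25}$$
If $a\ge\beta$, then $\beta e^{\phi(\Gamma)}\le\beta+a\beta/\lambda\le\lambda$. If $a<\beta$, then $\lambda e^{-\phi(\Gamma)}\ge\lambda+\beta-a\ge\beta$. This proves the first inequality. The second follows from (23) and
$$\frac a{1-a}+\frac\beta{1-\beta}=e^{|\Gamma|}-1+(e^{|\Gamma|}+1)\frac s{1-s}\le(1+\lambda)e^{|\Gamma|}-1.$$

Combine (25), its counterpart for $\Gamma'$, and the bound $e^\phi\le1+1/\lambda$. On $\{V\ge\varepsilon\Lambda\}$ we get
$$\alpha\beta\le\lambda^2m^\varepsilon=o(\gamma),\qquad\alpha,\beta\le2m^\varepsilon.$$
Put $D=\phi'(\Gamma)+\phi'(\Gamma')$. Then $D\ge1/2$, because $\max(p,q)\ge1/2$ forces $\min(|\Gamma|,|\Gamma'|)\le\log2$. By (8) and (25), on $\{V\ge\varepsilon\Lambda\}$,
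$$\dot V\le-(1-o(1))\gamma D,\qquad\mathcal E(V)\le(1+o(1))D\qquad(m\to0).$$
Let $\kappa=(1-\varepsilon)\gamma$. By (16), $Le^{2n\kappa V}\le0$ on this set, for small $m$ and large $N$.

Let $\chi$ be a smooth nonnegative cutoff, equal to $0$ below $\varepsilon\Lambda$ and to $1$ above $\varepsilon\Lambda+1$. Put $\Psi=\chi(V)e^{2n\kappa V}$, extended by zero to $\mathcal R$. This extension causes no singularity, since $\alpha,\beta\le2m^\varepsilon$ on its support. Then $\Psi(Z_0)=0$, and $L\Psi\le Cn^2e^{2n\kappa(\varepsilon\Lambda+1)}$ on $\mathcal R$.

When $\max(p,q)=1/2$, some $\alpha_i$ is at least $1/4$. Suppose $i=2$; the other case is the same with the two functions exchanged. Then $\beta\le4h$, so $\beta_1\ge1/4$, and so $\alpha\le4h$. It follows that $e^{-\Gamma},e^{-\Gamma'}\le2/3$, and hence
$$V\ge2\log\frac1{3\lambda}\ge(1-\varepsilon)\Lambda+1.$$
By optional stopping, this exit has probability at most
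$$\exp\bigl(-4N(1-\varepsilon)(1-2\varepsilon)\gamma\Lambda+o(N)\bigr).$$
The bound (24) is smaller, since $h/(\gamma\Lambda)\to\infty$. As $\varepsilon$ is arbitrary, this proves the upper bound.

### 7.2 Lower bound on the probability

Constants here depend only on the ratios of the rates.

*A controlled path.* Run (1) from $p=q=1$. From time $t_0=m^{-1/2}$ on, add a flux $2\gamma p$ from $\emptyset$ to $\{2\}$ at the first locus, and a flux $2\gamma q$ from $\emptyset$ to $\{1\}$ at the second. Then $p=q$ and $\Gamma=\Gamma'$ at all times.

Inequality (7) now holds with $3m$ in place of $m$. So neither $\pi_i$ can reach $4m$. In particular $\ell\le8m$.

Up to time $t_0$ we have $p\ge e^{-\sqrt m}$. Hence $\alpha,\beta\le\sqrt m$ and $\Gamma\ge-\sqrt m$. After $t_0$, the control adds $2\gamma$ to $\dot\Gamma$. So as long as $\alpha,\beta\le5\sqrt m$, the lower bound in (8) gives
$$\dot\Gamma\ge\gamma-Cm^{3/2}>0.\tag{26}$$
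Then $\Gamma\ge-\sqrt m$, which implies $\beta\le a+\sqrt m$. Together with $a\beta\le8m$, this gives $\beta\le4\sqrt m$. Similarly $\alpha\le4\sqrt m$. By continuity, these bounds and (26) hold for all $t\ge t_0$.

By (4), $\dot a\ge(1-a)(\mu_2-a\beta)$ at all times. Thus $\dot a\ge\mu_2/4$ whenever $a\le\mu_2/(10\sqrt m)$. So $a\ge c\sqrt m$ for $t\ge t_0$, and likewise $a'\ge c\sqrt m$.

Stop the path at the time $t_1$ when $\Gamma=\Lambda$. Then $p=q\le m$ and $x_2,y_1\ge1-6\sqrt m$. Since $\pi_i\le4m$, we have $\alpha,\beta\le5m$. Therefore
$$X_2+Y_1\le12m,\qquad x_K,y_K\le5m\qquad\text{at time }t_1.\tag{27}$$

*Its cost.* At the first locus, the added flux is the effect of extra selection coefficients $s_\emptyset=-2\gamma$ and $s_{\{2\}}=2\gamma p/x_2$, with all others zero. We evaluate these along the path, so they are bounded deterministic functions of time. Their variance along the path is
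$$\mathrm{Var}_x(s)=\frac{4\gamma^2p}a\le\frac{4\gamma^2(1-a)}a.$$
This is always at most $C\gamma^2/\sqrt m$. When $\Gamma>0$ it is also at most $4\gamma^2/(e^\Gamma-1)$. The same bounds hold for the coefficients $s'$ at the second locus. By (26),
$$\mathcal I:=\int_{t_0}^{t_1}\bigl(\mathrm{Var}_x(s)+\mathrm{Var}_y(s')\bigr)dt\le O(m)+\frac{8\gamma^2}{\gamma-Cm^{3/2}}\int_{\sqrt m}^\infty\frac{du}{e^u-1}=4\gamma\Lambda+O(m).$$

*Change of measure.* Use Girsanov's theorem to add these selection coefficients to $Z$ up to time $t_1/n$, and call the new law $\mathbb Q$. As in Step 1 of §6, $Z_{t/n}$ converges uniformly to the controlled path in $\mathbb Q$-probability. Hence the relative entropy is
$$H(\mathbb Q\,|\,\mathbb P)=\tfrac n2(\mathcal I+o(1))=N\mathcal I+o(N).$$
Let $\mathcal T$ be the event that $Z_{t/n}$ stays in a fixed thin tube around the path for $t\le t_1$. Then $\mathbb Q(\mathcal T)\to1$. The entropy inequality
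$$\mathbb Q(\mathcal T)\log\frac1{\mathbb P(\mathcal T)}\le H(\mathbb Q\,|\,\mathbb P)+\log2$$
gives $\mathbb P(\mathcal T)\ge e^{-N\mathcal I-o(N)}$.

*Fixation.* On $\mathcal T$ neither copy has been lost. By (27), if the tube is thin enough, then $X_2+Y_1\le13m$ and $x_K,y_K\le6m$ at time $t_1/n$. By (21), $X_2+Y_1$ hits zero within a further time $1/n$ with probability at least $e^{-104nm}-e^{-4n}$. By (6) and the exponential martingale inequality, $x_K$ or $y_K$ reaches $1$ in that time with probability at most $2e^{-n/2}$. For small $m$, the Markov property therefore gives
$$\limsup_{N\to\infty}-\frac1N\log\mathbb P(\mathsf{Sub})\le\mathcal I+208m\le4\gamma\Lambda+O(m).$$
Together with §7.1, this proves Theorem 3(b). ∎

## References

[BA] M. Banaji and D. Angeli, Convergence in strongly monotone systems with an increasing first integral, *SIAM J. Math. Anal.* 42 (2010), 334–353.

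[DP] R. Durrett and L. Popovic, Degenerate diffusions arising from gene duplication models, *Ann. Appl. Probab.* 19 (2009), 15–48. arXiv:0902.4780.

[F] A. Force, M. Lynch, F. B. Pickett, A. Amores, Y.-L. Yan and J. Postlethwait, Preservation of duplicate genes by complementary, degenerative mutations, *Genetics* 151 (1999), 1531–1545.

[FKG] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* 22 (1971), 89–103.

[FS] F. Forni and R. Sepulchre, Differentially positive systems, *IEEE Trans. Automat. Control* 61 (2016), 346–359.

[K] G. S. Katzenberger, Solutions of a stochastic differential equation forced onto a manifold by a large drift, *Ann. Probab.* 19 (1991), 1587–1628.

[KR] S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980), 467–498.

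[LF] M. Lynch and A. Force, The probability of duplicate gene preservation by subfunctionalization, *Genetics* 154 (2000), 459–473.

[M] J. Mierczyński, Strictly cooperative systems with a first integral, *SIAM J. Math. Anal.* 18 (1987), 642–646.

[S] T. L. Stark, D. A. Liberles, B. R. Holland and M. M. O'Reilly, Analysis of a mechanistic Markov model for gene duplicates evolving under subfunctionalization, *BMC Evol. Biol.* 17 (2017).

[WD] R. Ward and R. Durrett, Subfunctionalization: How often does it occur? How long does it take?, *Theor. Popul. Biol.* 66 (2004), 93–100.
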